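\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\def\er{{\mathbb R}}
\def\ef{{\mathbb F}}
\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ind{\mathbf{1}}
\def\conv{\mathrm{conv}}
\def\solid{\mathrm{solid}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The optimal loss in convex hull bounds\\ for selector and canonical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for positive selector processes in dimension $n$ the worst-case loss in the solid convex hull bound is of order $\log n/\log\log n$. This answers a problem of Talagrand in the negative. If linear forms are replaced by additive statistics, the same loss suffices for arbitrary independent integrable variables and arbitrary index sets. For linear forms we characterize the symmetric i.i.d.\ variables for which the convex hull bound is always sharp, and we answer the remaining open questions of Lata{\l}a on this bound.
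\end{abstract}

\section{Formulation of the problem}

Throughout, $X=(X_1,\ldots,X_n)$ has independent integrable coordinates, $X_t=\langle t,X\rangle$, and
\[
b_X(T):=\Ex\sup_{t\in T}X_t .
\]
Index sets $T\subset\er^n$ are always nonempty and bounded. For a countable family $\mathcal F$ of random variables the union bound gives
\[
\Ex\sup_{F\in\mathcal F}|F|\leq M(\mathcal F):=\inf_{u>0}\Big[u+\sum_{F\in\mathcal F}\Ex|F|\ind_{\{|F|\geq u\}}\Big].
\]
We write $M_X(S):=M((X_s)_{s\in S})$ for countable $S\subset\er^n$. We consider three ways of combining this bound with convexity. For centered $X$,
\[
b_X(T)\leq h_X(T):=\inf\{M_X(S)\colon\ T-t_0\subset\overline{\conv}(S\cup-S)\mbox{ for some }t_0\}.
\]
For nonnegative $X_i$ one may use the solid convex hull $\solid(S)$, which consists of the vectors dominated coordinatewise by an element of $\overline{\conv}(S)$:
\[
b_X(T)\leq h^+_X(T):=\inf\{M_X(S)\colon\ S\subset\er_+^n,\ T\subset\solid(S)\}.
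\]
Finally, call a variable of the form $\sum_if_i(X_i)$ an \emph{additive statistic}. Let $a_X(T)$ be the infimum of $M(\mathcal F)$ over countable families $\mathcal F$ of additive statistics such that each $X_t$, $t\in T$, is a.s.\ bounded above by an element of the $L_1$-closed convex hull of $\mathcal F$. Then $b_X(T)\leq a_X(T)$, and $a_X(T)\leq h_X^+(T)$ for nonnegative $X_i$.

By a \emph{selector vector} we mean a vector $\delta$ with i.i.d.\ $\{0,1\}$-valued coordinates of mean $p\in(0,1)$.

\medskip
\noindent\textbf{Question 1} (Talagrand \cite[Section 13.1]{Ta}). \textit{Is there an absolute constant $C$ such that $h_\delta^+(T)\leq Cb_\delta(T)$ for all selector vectors $\delta$ and all $T\subset\er_+^n$?}

\medskip
\noindent\textbf{Question 2} (Lata{\l}a \cite{La}). \textit{For which centered variables, and which sets $T$, is $h_X(T)$ comparable with $b_X(T)$?}

\medskip
Put $\ell(n):=\log(n+15)/\log\log(n+15)$. Our main result, Theorem \ref{thm:selector}, answers Question 1 in the negative and gives the exact order of the loss:
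\begin{equation}
\label{eq:main}
\sup_{p\in(0,1)}\ \sup_{\{0\}\neq T\subset\er_+^n}\frac{h^+_\delta(T)}{b_\delta(T)}\sim\ell(n).
\end{equation}
For additive statistics, selectors are the worst case among all independent variables. By Theorem \ref{thm:general}, with no assumption beyond integrability,
\[
b_X(T)\leq a_X(T)\leq C\ell(n)\,\Ex\sup_{t\in T}|X_t|.
\]

As for Question 2, let $X_i$ be copies of a nonzero symmetric variable $\xi$. Theorem \ref{thm:char} says that $h_X(T)\leq\kappa b_X(T)$ holds with $\kappa$ independent of $n$ and $T$ if and only if, for some $\beta<\infty$,
\begin{equation}
\label{eq:reg}
\|\xi\|_p\leq\beta\frac pq\|\xi\|_q\quad\mbox{for all }p\geq q\geq1.
\end{equation}
In particular no heavy-tailed $\xi$ has this property.

\begin{rem}
Park and Pham \cite{PP} proved a related conjecture of Talagrand: the set of $x\in\{0,1\}^n$ with $\sup_{t\in T}\langle t,x\rangle\geq Cb_\delta(T)$ is covered by simple events of small total probability. An inclusion $T\subset\solid(S)$ bounds this supremum on the whole cube $[0,1]^n$, and our counterexample uses points with small fractional coordinates. We are not aware of an earlier answer to Question 1. Using the integrated tails $\Ex(|F|-u)_+$ in the definition of $M$ changes it by a factor of at most $2$, so the question does not depend on this choice.
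\end{rem}

\begin{rem}
The bound $h_X(T)\lesssim b_X(T)$ is known for Gaussian variables \cite{Ta}, for random signs \cite{BL}, and under two-sided conditions on the growth of moments \cite{LaTk}. Hu, Wang and Wu \cite{HWW} recently proved it for all symmetric variables with log-concave tails. The sufficiency of \eqref{eq:reg} follows easily from their theorem, and our contribution is the necessity. Hu and Wang \cite{HW} showed that the bound fails for Weibull variables with exponent less than one. This settled the last of the four open questions in \cite{La}. The other three are answered by Theorems \ref{thm:char}, \ref{thm:Bq} and \ref{thm:sqrt}.
\end{rem}

\noindent\textbf{Notation.} Absolute constants are denoted by $c,C$ and may change from line to line. We write $f\lesssim g$ for $f\leq Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$. Subscripts list the parameters on which constants may depend. The Euclidean norm is $|\cdot|$, and $\varepsilon_i$ are independent random signs, independent of everything else.

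Two elementary facts will be used repeatedly. First, $M$ is homogeneous and subadditive under unions. Hence a sum of $m$ convex hulls $\conv(\mathcal F_j)$ lies in the convex hull of a family $\mathcal F$ with $M(\mathcal F)\leq m\sum_jM(\mathcal F_j)$. Second, let $\zeta_i\geq0$ be independent and $\zeta=\max_i\zeta_i$. Then $\Pr(\zeta>w)\geq\frac12\min\{1,\sum_i\Pr(\zeta_i>w)\}$, and integration gives
\begin{equation}
\label{eq:max}
\sum_i\Ex\zeta_i\ind_{\{\zeta_i>u\}}\leq2\Ex\zeta\ind_{\{\zeta>u\}}\quad\mbox{whenever }\Pr(\zeta>u)<\tfrac12 .
\end{equation}

\noindent\textbf{Organization of the paper.} Section \ref{sec:selector} contains a self-contained proof of \eqref{eq:main}. In Section \ref{sec:general} we pass to arbitrary independent variables. Section \ref{sec:linear}, which can be read independently, deals with Question 2. The last section lists some open problems.

\section{Case I. Selector processes}
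\label{sec:selector}

\subsection{Counterexample}

The example is built from Lagrangian subspaces of a finite symplectic space. A sparse random set meets each of them in at most one point with high probability. Nevertheless, a random Lagrangian subspace samples every fixed function very accurately.

Fix an integer $K\geq1$ and a prime $q$ with $(8K)^{16}\leq q\leq2(8K)^{16}$. Put
\[
k=64K,\quad d=4k,\quad V=\ef_q^d\times\ef_q^d,\quad N=|V|=q^{8k},\quad p=K/N .
\]
Equip $V$ with the nondegenerate form $\omega((x,y),(x',y'))=x\cdot y'-x'\cdot y$. For a symmetric $d\times d$ matrix $B$ over $\ef_q$ let
\[
A_B:=\{(x,Bx)\colon\ x\neq0\}.
\]
Then $\omega$ vanishes on $A_B\times A_B$. For $g\colon V\to\er$ set
\[
\bar g:=\frac1N\sum_{z\in V}g(z),\qquad\mu_B(g):=q^{-d}\sum_{z\in A_B}g(z).
\]
In the next two lemmas $B$ is uniformly distributed over symmetric matrices.

\begin{lem}
\label{lem:sampler}
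For every $g\colon V\to[0,1]$,
\[
\|\mu_B(g)\|_k\leq\bar g+3q^{-k}\quad\mbox{and}\quad\Ex(\mu_B(g)-\bar g)^2\leq7q^{-k}.
\]
\end{lem}

\begin{proof}
Let $0\leq j\leq k$, let $z_1,\ldots,z_j$ be independent and uniform on $V$, and let $\chi$ be a nontrivial additive character of $\ef_q$. Define
\[
f_j:=\Ex\prod_{i\leq j}g(z_i)\prod_{i<l}q\ind_{\{\omega(z_i,z_l)=0\}}
=\sum_a\Ex\prod_{i\leq j}g(z_i)\,\chi\Big(\sum_{i<l}a_{il}\omega(z_i,z_l)\Big),
\]
where $a$ runs over antisymmetric $j\times j$ matrices over $\ef_q$. Given $a$, choose disjoint index sets $U,U'$ of the largest common size $r\geq0$ for which the submatrix $a_{U\times U'}$ is invertible.

Fix all $z_i$ with $i\notin U\cup U'$. The phase is then the sum of a function of $z_U=(z_i)_{i\in U}$, a function of $z_{U'}$, and the nondegenerate bilinear form
\[
Q(z_U,z_{U'})=\sum_{i\in U,\,l\in U'}a_{il}\omega(z_i,z_l).
\]
For functions $\phi,\psi$ bounded by one in modulus, the Cauchy--Schwarz inequality and Parseval's identity give
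\[
|\Ex\phi(z_U)\psi(z_{U'})\chi(Q(z_U,z_{U'}))|\leq|V|^{-r/2}=q^{-dr}.
\]
Integrating over the remaining variables, we see that the term corresponding to $a$ has modulus at most $q^{-dr}\bar g^{\,j-2r}$.

If $i\neq l$ lie outside $U\cup U'$, then $a_{(U\cup\{i\})\times(U'\cup\{l\})}$ is singular by the maximality of $r$. This determines $a_{il}$ from the rows of $a$ indexed by $U\cup U'$. So at most $\binom j{2r}2^{2r}q^{2rj}$ matrices have a given $r$, and
\begin{equation}
\label{eq:fj}
f_j\leq\sum_r\binom j{2r}(2q^{j-d/2})^{2r}\bar g^{\,j-2r}\leq(\bar g+2q^{-k})^j .
\end{equation}

If $x_1,\ldots,x_j$ are linearly independent, then $(Bx_i)_{i\leq j}$ is uniform on the subspace
\[
\{(y_i)_{i\leq j}\colon\ x_i\cdot y_l=x_l\cdot y_i\mbox{ for all }i<l\},
\]
which has codimension $\binom j2$. Indeed, this is clear for $x_i=e_i$, and the law of $B$ is invariant under $B\mapsto P^TBP$ for invertible $P$.

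Now let $x_1,\ldots,x_k$ be independent and uniform on $\ef_q^d$, so that $\Ex\mu_B(g)^k\leq\Ex\prod_ig(x_i,Bx_i)$. For an index set $J$ of size $j$ consider the event that $(x_i)_{i\in J}$ is a basis of the span of $x_1,\ldots,x_k$. These events cover the probability space. Each $x_i$ with $i\notin J$ falls into the span of $(x_l)_{l\in J}$ with probability at most $q^{j-d}\leq q^{-k}$. Hence the contribution of this event is at most $q^{-k(k-j)}f_j$. Summing over $J$ and using \eqref{eq:fj}, we get the first assertion.

For $x\neq0$ the vector $Bx$ is uniform on $\ef_q^d$, so $\Ex\mu_B(g)\geq\bar g-q^{-d}$. Therefore
\[
\Ex(\mu_B(g)-\bar g)^2\leq(\bar g+3q^{-k})^2-2\bar g(\bar g-q^{-d})+\bar g^2\leq7q^{-k}.\qedhere
\]
\end{proof}

Let $n\geq N$, identify $V$ with a subset of $\{1,\ldots,n\}$, and let $\delta$ be the selector vector in $\er^n$ with mean $p$. Define a random point $Y\in[0,1]^n$ by
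\[
Y_z=Kq^{-d}\ind_{A_B}(z)\ \mbox{ for }z\in V,\qquad Y_z=p\ \mbox{ for }z\notin V.
\]
Note that $\Ex Y_z\leq p$ and $\sum_{z\in V}Y_z\leq K$.

\begin{lem}
\label{lem:affine}
Let $F\colon\er^n\to\er$ be affine, with $\Ex|F(\delta)|\leq1/10$. Then
\[
\Ex(|F(Y)|-5)_+\leq36\,\Delta(F),\quad\mbox{where }\Delta(F):=\Ex|F(\delta)|\ind_{\{|F(\delta)|\geq1\}}.
\]
\end{lem}

\begin{proof}
Write $F(y)=\Ex F(\delta)+\sum_zs_z(y_z-p)$. Then $F(Y)=\Ex F(\delta)+D_1+D_2+D_3$, where $D_1,D_2,D_3$ are the sums of $s_z(Y_z-p)$ over those $z\in V$ for which $|s_z|\leq1/K$, $1/K<|s_z|\leq2$ and $|s_z|>2$, respectively. We have $|D_1|\leq(K+pN)/K=2$.

Let $\tilde\delta$ be the difference of two independent copies of $\delta$. L\'evy's inequality gives
\[
\Pr\big(\max_z|s_z\tilde\delta_z|>u\big)\leq2\Pr(|\langle s,\tilde\delta\rangle|>u)\leq4\Pr(2|F(\delta)|>u).
\]
For $u=2$ the right side is less than $1/2$. Since $\Pr(\tilde\delta_z\neq0)\geq p$, inequality \eqref{eq:max} yields $p\sum_z|s_z|\ind_{\{|s_z|>2\}}\leq16\Delta(F)$. Hence $\Ex|D_3|\leq32\Delta(F)$.

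It remains to prove that $\Ex(|D_2|-2)_+\leq4\Delta(F)$. Let $I=\{z\in V\colon1/K<|s_z|\leq2\}$ and $\rho=|I|/N$. If $|I|<2K$, then $|D_2|\leq4K^2q^{-d}\leq2$, so assume $|I|\geq2K$. Consider the event that $\tilde\delta_z=\mathrm{sgn}(s_z)$ for exactly $2K$ indices in $I$ and $\tilde\delta_z=0$ for the other indices in $I$. On this event $\sum_{z\in I}s_z\tilde\delta_z\geq2$. The sum over $z\notin I$ is symmetric and independent of the event. Thus
\[
4\Delta(F)\geq2\Pr(\langle s,\tilde\delta\rangle\geq2)\geq\binom{|I|}{2K}\Big(\frac p2\Big)^{2K}(1-2p)^N
\geq\Big(\frac\rho4\Big)^{2K}e^{-4K}\geq\Big(\frac\rho{30}\Big)^{2K}.
\]

Suppose first that $\rho\geq1/q$. The second part of Lemma \ref{lem:sampler}, applied to the positive and negative parts of $s\ind_I/2$, gives
\[
\Ex(|D_2|-2)_+\leq\Ex D_2^2\leq112K^2q^{-64K}\leq q^{-4K}\leq(\rho/30)^{2K}.
\]
Suppose now that $\rho<1/q$. Then $|D_2|\leq2K\mu_B(\ind_I)+1$. Moreover $q^{-k}=N^{-1/8}\leq\rho^{1/8}$ and $8K\leq\rho^{-1/16}$. By the first part of Lemma \ref{lem:sampler},
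\[
\Ex(|D_2|-2)_+\leq\Ex(2K\mu_B(\ind_I))^k\leq(8K\rho^{1/8})^k\leq\rho^{k/16}=\rho^{4K}\leq(\rho/30)^{2K}.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:lower}
The set $T=\{\ind_{A_B}\colon B\mbox{ symmetric}\}$ satisfies $b_\delta(T)\leq2$ and
\[
h_\delta^+(T)\geq a_\delta(T)\geq K/180.
\]
\end{prop}

\begin{proof}
Let $\Pi$ be the number of two-element sets $\{z,z'\}\subset V$ with $\delta_z=\delta_{z'}=1$ and $\omega(z,z')=0$. Then $\Ex\Pi\leq\frac12p^2(N+N^2/q)\leq1$. If some $A_B$ contains $j$ selected points, then $j\leq1+\binom j2\leq1+\Pi$. Hence $b_\delta(T)\leq2$.

Let $\mathcal F$ be as in the definition of $a_\delta(T)$, with $M(\mathcal F)<m$. Additive statistics of $\delta$ are affine functions of $\delta$, and an inequality between affine functions extends from $\{0,1\}^n$ to $[0,1]^n$. Therefore
\[
K/2\leq\langle\ind_{A_B},Y\rangle\leq\sup_{F\in\mathcal F}|F(Y)|.
\]
The functions $G=F/(10m)$ satisfy $\Ex|G(\delta)|\leq1/10$ and $\sum_G\Delta(G)\leq1/10$. By Lemma \ref{lem:affine},
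\[
\frac K{20m}\leq5+\sum_G\Ex(|G(Y)|-5)_+\leq9.\qedhere
\]
\end{proof}

\subsection{The matching upper bound}

We work in a slightly more general setting, which is needed in Section \ref{sec:general}. Let $V$ now be any set of $N$ elements, partitioned into blocks. Let $W\subset V$ be a random set which contains at most one element of each block, independently for different blocks. Assume that $p_z:=\Pr(z\in W)>0$ for all $z$. For a vector $t$ write $t(A)=\sum_{z\in A}t_z$; in particular $p(A)=\sum_{z\in A}p_z$. Selectors correspond to one-element blocks.

The next lemma is a container lemma. Its proof is a potential argument of the kind used for positional games \cite{ES,PSSW}. Campos and Samotij \cite{CS} construct containers from conditional probabilities in a related way.

\begin{lem}
\label{lem:container}
Let $\mathcal D$ be a family of subsets of $V$, closed under taking subsets, with $\Pr(W\in\mathcal D)\geq1/2$. There is a class of sequences $\mathbf z=(z_1,\ldots,z_k)$ of distinct elements of $V$, called legal, and there are sets $I(\mathbf z)\subset V$, with the following properties.\\
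i) The empty sequence is legal. If $\mathbf z$ is legal and $z\notin I(\mathbf z)$, then $(\mathbf z,z)$ is legal and $I(\mathbf z)\subset I(\mathbf z,z)$.\\
ii) If $\mathbf z=(z_1,\ldots,z_k)$ is legal, then $\{z_1,\ldots,z_k\}\in\mathcal D$ and $p(I(\mathbf z))\leq3(k+1)$.
\end{lem}

\begin{proof}
Along with $Z=\{z_1,\ldots,z_k\}$ we keep a set $J$ such that the event $\Omega=\{Z\subset W,\ W\cap J=\emptyset\}$ has positive probability and
\begin{equation}
\label{eq:pot}
\varphi:=\Pr(W\in\mathcal D\mid\Omega)\geq2^{-k-1}e^{p(J)/2}.
\end{equation}
Initially $Z=J=\emptyset$. Call $z$ free if $z\notin J$ and the block of $z$ does not meet $Z$. For such $z$ we have $\pi_z:=\Pr(z\in W\mid\Omega)\geq p_z$, and we put $\varphi_z:=\Pr(W\in\mathcal D\mid\Omega,\,z\in W)$.

As long as some free $z$ has $\varphi_z<\varphi/2$, add the first such $z$, in a fixed order, to $J$. Here $\pi_z<1$, since $\varphi_z\neq\varphi$. The new value of $\varphi$ is
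\[
\frac{\varphi-\pi_z\varphi_z}{1-\pi_z}\geq\varphi\,\frac{1-\pi_z/2}{1-\pi_z}\geq\frac{\varphi}{1-\pi_z/2}\geq\varphi e^{p_z/2},
\]
so \eqref{eq:pot} is preserved. When this procedure stops, let $I(\mathbf z)$ be the set of elements which are not free. Every $z\notin I(\mathbf z)$ has $\varphi_z\geq\varphi/2$. Appending it to $\mathbf z$ therefore preserves \eqref{eq:pot}, and the construction continues from the current $J$. This gives i).

Since $\varphi>0$, the set $Z$ is contained in a member of $\mathcal D$, so $Z\in\mathcal D$. Since $\varphi\leq1$, we have $p(J)\leq2(k+1)$. Each of the $k$ blocks meeting $Z$ has $p$-mass at most one, which proves ii).
\end{proof}

\begin{prop}
\label{prop:upper}
For every $T\subset\er_+^V$ there is a finite set $S\subset\er_+^V$ such that $T\subset\solid(S)$ and
\[
M\big((s(W))_{s\in S}\big)\lesssim\ell(N)\,\Ex\sup_{t\in T}t(W).
\]
\end{prop}

\begin{proof}
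We may assume that $\Ex\sup_{t\in T}t(W)=1$. Put $a_z=\sup_{t\in T}t_z$ and $s^0_z=a_z\ind_{\{a_z>4\}}$. We have $\Ex\max_{z\in W}a_z\leq1$, so \eqref{eq:max}, with one variable for each block, gives $\Ex s^0(W)\leq2$. By Markov's inequality, Lemma \ref{lem:container} applies to $\mathcal D=\{A\colon\sup_{t\in T}t(A)\leq2\}$. Define
\[
S:=\{7s^0\}\cup\Big\{\frac7{k+1}\ind_{I(\mathbf z)}\colon\ \mathbf z=(z_1,\ldots,z_k)\mbox{ legal},\ k\geq0\Big\}.
\]

Fix $t\in T$ and let $t'_z=t_z\ind_{\{a_z\leq4\}}$. We build a legal sequence greedily. Writing $I_k=I(z_1,\ldots,z_k)$, let $z_{k+1}$ maximize $t'$ on $V\setminus I_k$, and stop at the first $m$ with $I_m=V$. Set $\tau_0=4$, $\tau_k=t'_{z_k}$ for $1\leq k\leq m$, and $\tau_{m+1}=0$. This sequence is nonincreasing. If $k$ is the first index with $z\in I_k$, then $t'_z\leq\tau_k$. Hence
\[
t\leq s^0+\sum_{k=0}^m(\tau_k-\tau_{k+1})\ind_{I_k}.
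\]
Since $\{z_1,\ldots,z_m\}\in\mathcal D$,
\[
\sum_{k=0}^m(k+1)(\tau_k-\tau_{k+1})=\sum_{k=0}^m\tau_k\leq6.
\]
Thus $t\in\solid(S)$.

To estimate $M$, take $u=C\ell(N)$ with $C$ so large that $u\geq e$ and $(e^3/u)^u\leq1/(2N)$. For a legal $\mathbf z$ of length $k$, the variable $\zeta=|W\cap I(\mathbf z)|$ is a sum of independent indicators and $\Ex\zeta\leq3(k+1)$. So $\Ex u^\zeta\leq e^{3u(k+1)}$, and
\[
\Ex\frac\zeta{k+1}\ind_{\{\zeta\geq u(k+1)\}}\leq u\,\Ex u^{\zeta-u(k+1)}\leq u(2N)^{-k-1}.
\]
There are at most $N^k$ legal sequences of length $k$. Therefore $M((s(W))_{s\in S})\leq7(2+2u)$.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:selector}
For every selector vector $\delta$ in $\er^n$ and every $T\subset\er_+^n$ we have $h^+_\delta(T)\lesssim\ell(n)b_\delta(T)$. For every $n$ there are $p\in(0,1)$ and $T\subset\{0,1\}^n$ such that
\[
h_\delta^+(T)\geq a_\delta(T)\gtrsim\ell(n)b_\delta(T)>0 .
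\]
\end{thm}

\begin{proof}
The first assertion is a special case of Proposition \ref{prop:upper}. In Proposition \ref{prop:lower} we have $\log N\sim K\log(2K)$, so for large $n$ we may choose $K\gtrsim\ell(n)$ with $N\leq n$. For bounded $n$ take $T=\{e_1\}$.
\end{proof}

\section{Case II. Arbitrary independent variables}
\label{sec:general}

To handle cancellations we use the decomposition theorem for random series of functions \cite[Section 11.10]{Ta}, which rests on the work of Bednorz and Martynek \cite{BM}. We need the following special case.

Let $\xi_1,\ldots,\xi_n$ be independent and take finitely many values. Let $T\subset\er^n$ be finite with $0\in T$, and put $b=\Ex\sup_{t\in T}\sum_i\varepsilon_it_i\xi_i$. Then there are functions $g_{t,i},f_{t,i}$ such that $t_i\xi_i=g_{t,i}(\xi_i)+f_{t,i}(\xi_i)$ and
\begin{equation}
\label{eq:dec}
\gamma_2(T,d_2)+\gamma_1(T,d_\infty)\lesssim b,\qquad\Ex\sup_{t\in T}\sum_i|f_{t,i}(\xi_i)|\lesssim b.
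\end{equation}
Here $\gamma_1,\gamma_2$ are Talagrand's chaining functionals, and
\[
d_2(s,t)^2=\sum_i\|g_{s,i}(\xi_i)-g_{t,i}(\xi_i)\|_2^2,\qquad d_\infty(s,t)=\max_i\|g_{s,i}(\xi_i)-g_{t,i}(\xi_i)\|_\infty .
\]

\begin{thm}
\label{thm:general}
For arbitrary independent integrable r.v's $X_1,\ldots,X_n$ and every $T\subset\er^n$,
\[
a_X(T)\lesssim\ell(n)\,\Ex\sup_{t\in T}|X_t|.
\]
The order of the factor $\ell(n)$ cannot be improved.
\end{thm}

\begin{proof}
Optimality follows from Theorem \ref{thm:selector}. The set $\overline{\conv}(T\cup-T)$ lies in twice the convex hull of a finite subset of itself. So we may assume that $T$ is finite, symmetric and contains $0$. Constants are additive statistics and $|\Ex X_t|\leq b_X(T)$, so we may also assume that $X$ is centered. After discarding trivial cases and rescaling, $\max_{t\in T}|t_i|=1$ for all $i$ and $b_X(T)=1$. Symmetrization gives
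\[
\Ex\max_i|X_i|\leq\Ex\sup_{t\in T}\sum_i\varepsilon_it_iX_i\leq2 .
\]

Let $\xi_i$ be $X_i\ind_{\{|X_i|\leq8\}}$ rounded towards zero to a multiple of $1/n$. By \eqref{eq:max}, the additive statistic $F_0=\sum_i|X_i-\xi_i|$ satisfies $\Ex F_0\leq5$. In particular $|\Ex\sum_it_i\xi_i|\leq5$ for $t\in T$. By the contraction principle, \eqref{eq:dec} holds with $b\leq2$. Put
\[
G_t=\sum_i\big(g_{t,i}(\xi_i)-\Ex g_{t,i}(\xi_i)\big),\qquad H_t=\sum_i\big(|f_{t,i}(\xi_i)|+|f_{0,i}(\xi_i)|\big).
\]
Then $\Ex\sup_tH_t\lesssim1$ and
\begin{equation}
\label{eq:three}
X_t\leq(F_0+C)+(G_t-G_0)+H_t .
\end{equation}
The first term is a single statistic with bounded mean.

For the second term, Bernstein's inequality gives $\|G_s-G_t\|_r\lesssim\sqrt r\,d_2(s,t)+r\,d_\infty(s,t)$. By \eqref{eq:dec} there are therefore maps $\pi_j\colon T\to T$ with $\pi_0\equiv0$, $|\pi_j(T)|\leq2^{2^j}$ and $\pi_j(t)=t$ for large $j$, such that
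\[
\sum_{j\geq1}\|G_{\pi_j(t)}-G_{\pi_{j-1}(t)}\|_{2^{j+1}}\lesssim1\quad\mbox{for }t\in T.
\]
Let $\mathcal G$ consist of $0$ and the nonzero increments in these sums, the $j$-th one normalized in $L_{2^{j+1}}$. Then $G_t-G_0\in C\conv(\mathcal G)$. Level $j$ contributes at most $2^{2^{j+1}}$ variables $F$, each with $\Ex|F|\ind_{\{|F|\geq4\}}\leq4^{1-2^{j+1}}$. Thus $M(\mathcal G)\leq5$.

For the third term take $V=\{(i,v)\colon\Pr(\xi_i=v)>0\}$, with one block for each $i$, and $W=\{(i,\xi_i)\colon i\leq n\}$. Then $|V|\leq17n^2$, and each $H_t$ is a sum of nonnegative weights over $W$. By Proposition \ref{prop:upper} there is a family $\mathcal H$ of additive statistics with $M(\mathcal H)\lesssim\ell(n)$ such that each $H_t$ is dominated by an element of $\conv(\mathcal H)$. The assertion follows from \eqref{eq:three}.
\end{proof}

\section{Case III. Convex hulls of linear forms}
\label{sec:linear}

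Unless stated otherwise, in this section $X_i$ are independent copies of a nonzero symmetric integrable variable $\xi$. We call $\xi$ \emph{heavy-tailed} if $\Ex e^{\lambda|\xi|}=\infty$ for every $\lambda>0$. For symmetric $T$ one may take $t_0=0$ in the definition of $h_X(T)$.

\subsection{A comparison principle}

Fix $R>0$ such that $\sigma^2:=\Ex\xi^2\ind_{\{|\xi|\leq R\}}>0$, and put $\bar X_i=X_i\ind_{\{|X_i|\leq R\}}$. Conditioning on $(|X_i|)_i$ and using symmetry, we get for every set $I$ of coordinates
\begin{equation}
\label{eq:sub}
\Pr(|X_s|\geq1)\geq\max\big\{\Pr(X_{s\ind_I}\geq1),\ \Pr(\bar X_{s\ind_I}\geq1)\big\}.
\end{equation}
If $M_X(S)<e^{-3}$, then $\sum_{s\in S}\Pr(|X_s|\geq1)<e^{-3}$. In that case there are numbers $L_s\geq3$ with
\begin{equation}
\label{eq:Ls}
\Pr(|X_s|\geq1)<e^{-L_s}\ \mbox{ for }s\in S,\qquad\sum_{s\in S}e^{-L_s}\leq e^{-3}.
\end{equation}

\begin{lem}
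\label{lem:l2}
Let $L\geq3$ and $\Pr(|X_s|\geq1)<e^{-L}$. Then every vector of the form $w=s\ind_I$ satisfies
\[
\sigma|w|\leq7L^{-1/2}+R\sqrt L\,\|w\|_\infty .
\]
\end{lem}

\begin{proof}
If $R\|u\|_\infty\leq\sigma|u|$, then $\Ex\bar X_u^4\leq4\sigma^4|u|^4$, and the Paley--Zygmund inequality gives $\Pr(\bar X_u\geq\sigma|u|/2)\geq9/128>e^{-3}$.

Let $j=\lfloor L/3\rfloor$ and $\theta=\sigma^{-1}\max\{2/j,R\|w\|_\infty\}$. Note that $\theta\geq\|w\|_\infty$. Suppose that $|w|^2\geq2j\theta^2$. Then we can greedily select $j$ disjointly supported restrictions $u$ of $w$ with $\theta^2\leq|u|^2\leq2\theta^2$. Each satisfies $\Pr(\bar X_u\geq1/j)\geq e^{-3}$, so \eqref{eq:sub} gives $\Pr(|X_s|\geq1)\geq e^{-3j}\geq e^{-L}$, a contradiction. Thus $|w|\leq\sqrt{2j}\,\theta$, and it remains to use $L/6\leq j\leq L/3$.
\end{proof}

The next proposition shows that a convex hull bound for $X$ also bounds other processes, whose suprema may be much larger.

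\begin{prop}
\label{prop:comp}
Let $v,\lambda>0$ satisfy $\Pr(\xi\geq v)\geq e^{-\lambda v}$. Let $Y$ be a random vector in $\er^n$ with $\max_i|Y_i|\leq v$ and
\begin{equation}
\label{eq:mgf}
\Ex e^{\langle w,Y\rangle}\leq\exp\Big(\frac{\sigma^2|w|^2}{(1+R\lambda)^2}\Big)\quad\mbox{whenever }\|w\|_\infty\leq\lambda .
\end{equation}
Then for every symmetric $T\subset\er^n$,
\[
\Ex\sup_{t\in T}\langle t,Y\rangle\leq Ch_X(T)+A\sup_{t\in T}\|t\|_\infty ,
\]
where $A$ depends only on $v$, $\lambda$ and the law of $\xi$.
\end{prop}

\begin{proof}
By homogeneity it suffices to bound the left side by $30+A\sup_{t\in T}\|t\|_\infty$ when $T\subset\overline{\conv}(S\cup-S)$ and $M_X(S)<e^{-3}$. Take $L_s$ as in \eqref{eq:Ls} and put $I_s=\{i\colon|s_i|>2\lambda/L_s\}$.

Suppose that $L_s\geq\lambda v$, and let $j=\lfloor L_s/(\lambda v)\rfloor$. Every set $I$ with $|I|\leq j$ satisfies $\|s\ind_I\|_1<1/v$, since otherwise \eqref{eq:sub} would give $\Pr(|X_s|\geq1)\geq e^{-\lambda vj}\geq e^{-L_s}$. As $2\lambda j/L_s\geq1/v$, it follows that $|I_s|<j$ and $\|s\ind_{I_s}\|_1<1/v$.

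Suppose that $L_s<\lambda v$, so that $|s_i|>2/v$ on $I_s$. Choose an integer $A_0$ with $\Pr(\sum_{i\leq A_0}\xi_i^2\geq v^2)\geq1/2$, where $\xi_i$ are independent copies of $\xi$. Recall that $\Pr(|\sum_ia_i\varepsilon_i|\geq|a|/2)\geq3/16$. If $|I_s|\geq A_0$, conditioning on $(|X_i|)_i$ would give $\Pr(|X_s|\geq1)\geq3/32>e^{-3}$. Hence $|I_s|<A_0$. There are at most $e^{\lambda v}$ such $s$, so the union $J$ of their sets $I_s$ has at most $A_0e^{\lambda v}$ elements.

Let $w_s$ be the restriction of $s$ to the complement of $I_s\cup J$. In both cases $|\langle s,Y\ind_{J^c}\rangle|\leq1+|\langle w_s,Y\rangle|$. Therefore
\[
\sup_{t\in T}\langle t,Y\rangle\leq v|J|\sup_{t\in T}\|t\|_\infty+1+\sup_{s\in S}|\langle w_s,Y\rangle| .
\]
We have $\|w_s\|_\infty\leq2\lambda/L_s$, so Lemma \ref{lem:l2} gives $\sigma|w_s|\leq7(1+R\lambda)L_s^{-1/2}$. Applying \eqref{eq:mgf} to $\pm L_sw_s/2$, we obtain
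\[
\Pr(|\langle w_s,Y\rangle|\geq28+u)\leq2e^{13L_s-(28+u)L_s/2}\leq2e^{-L_s}e^{-u},\quad u\geq0 .
\]
Summing over $s$ and integrating gives $\Ex\sup_s|\langle w_s,Y\rangle|\leq29$.
\end{proof}

\begin{cor}
\label{cor:heavy}
Let $\xi$ be heavy-tailed. Let $\eta$ be a bounded symmetric random vector in $\er^d$ with $\Ex\langle w,\eta\rangle^2\leq|w|^2$ for all $w$, and let $Y\in\er^{dm}$ consist of $m$ independent copies of $\eta$. Then for every symmetric $T\subset\er^{dm}$,
\[
\sigma\,\Ex\sup_{t\in T}\langle t,Y\rangle\leq Ch_X(T)+A\sup_{t\in T}\|t\|_\infty,
\]
where $A$ does not depend on $m$ or $T$.
\end{cor}

\begin{proof}
Choose $0<\lambda\leq1/R$ such that $\lambda\sigma\sum_i|\eta_i|\leq2$ a.s. Since $e^x\leq1+x+x^2$ for $|x|\leq1$, the vector $\sigma Y/2$ satisfies \eqref{eq:mgf}. Since $\xi$ is heavy-tailed, $\Pr(\xi\geq v)\geq e^{-\lambda v}$ holds for arbitrarily large $v$. So Proposition \ref{prop:comp} applies to $\sigma Y/2$.
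\end{proof}

\subsection{Regular growth of moments}

We use the following result of Hu, Wang and Wu \cite[Corollary 1.3]{HWW}. If $Z$ has independent symmetric coordinates with log-concave tails, then for every $T$ there are vectors $s_j$ such that
\[
T-T\subset\conv\{\pm s_j\colon j\geq1\},\qquad\|Z_{s_j}\|_{4\log(e+j)}\leq m:=Cb_Z(T).
\]
For such $Z$ it follows that
\begin{equation}
\label{eq:HWW}
h_X(T)\lesssim b_Z(T)\quad\mbox{if }\|X_i\|_p\leq\|Z_i\|_p\mbox{ for all $i$ and }p\geq1.
\end{equation}
Indeed, pick an even integer $r_j$ between $2\log(e+j)$ and $4\log(e+j)$. Expanding the power gives $\|X_{s_j}\|_{r_j}\leq\|Z_{s_j}\|_{r_j}\leq m$. Hence $\Ex|X_{s_j}|\ind_{\{|X_{s_j}|\geq em\}}\leq em(e+j)^{-2}$, which is summable.

\begin{thm}
\label{thm:char}
There is $\kappa<\infty$ such that $h_X(T)\leq\kappa b_X(T)$ for all $n$ and all $T\subset\er^n$ if and only if \eqref{eq:reg} holds for some $\beta<\infty$.
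\end{thm}

\begin{proof}
\emph{Necessity.} We use only the Cartesian powers $T=(B_1^N)^m$, for which $b_X(T)=m\Ex\max_{i\leq N}|X_i|$.

Suppose that $\xi$ is heavy-tailed. Apply Corollary \ref{cor:heavy} with $\eta$ uniform on $\{\pm\sqrt Ne_i\colon i\leq N\}$ and let $m\to\infty$. This gives
\[
\sigma\sqrt N\leq C\kappa\,\Ex\max_{i\leq N}|X_i|\quad\mbox{for all $N$ and $R$}.
\]
Taking $N=1$ and $R\to\infty$ shows that $\Ex\xi^2<\infty$. But then $\Ex\max_{i\leq N}|X_i|=o(\sqrt N)$, a contradiction. Thus $\xi$ has an exponential moment, and $\|\xi\|_p\leq Kp$ for some $K$ and all $p\geq1$.

Fix $R$, and choose $q_0\geq1$ such that $e^{-q/4}q(K+R)\leq\sigma$ for $q\geq q_0$. For $q\leq q_0$, inequality \eqref{eq:reg} holds with $\beta=Kq_0/\|\xi\|_1$. So let $p\geq q\geq q_0$, and put $\lambda=4p/\|\xi\|_p$. There is $v\geq p/\lambda$ with $\Pr(\xi\geq v)\geq e^{-\lambda v}$, since otherwise
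\[
\Ex|\xi|^p\leq(p/\lambda)^p+2\Gamma(p+1)\lambda^{-p}\leq3(p/\lambda)^p<\Ex|\xi|^p .
\]
Set $a=q/(2\lambda)\leq v$ and $N=\lceil e^q\rceil$. Let $Y_i$ be independent and symmetric, with $|Y_i|=a$ with probability $1/N$ and $Y_i=0$ otherwise. For $|w|\leq\lambda$,
\[
\Ex e^{wY_i}=1+\frac{\cosh(aw)-1}N\leq\exp(e^{-q/2}a^2w^2).
\]
Since $a(1+R\lambda)\leq q(K+R)$, condition \eqref{eq:mgf} holds by the choice of $q_0$. We have $b_Y(T)\geq ma/2$ and $b_X(T)\leq mN^{1/q}\|\xi\|_q\leq2em\|\xi\|_q$. Letting $m\to\infty$ in Proposition \ref{prop:comp}, we get
\[
\frac q{8p}\|\xi\|_p=a\lesssim\kappa\|\xi\|_q .
\]

\emph{Sufficiency.} The function $\phi(x)=\inf_{q\geq1}(1+x/q)\|\xi\|_q$ is concave and nondecreasing on $[0,\infty)$. By \eqref{eq:reg}, $\phi(p)\geq\|\xi\|_p/\beta$ for $p\geq1$. Let $E_i$ be independent standard exponential variables. The variables $Z_i=e\beta\varepsilon_i\phi(E_i)$ have log-concave tails, and $\|Z_i\|_p\geq\beta\phi(p)\geq\|\xi\|_p$. By \eqref{eq:HWW} it is enough to show that $b_Z(T)\lesssim_\beta b_X(T)$.

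Realize $X_i$ as $\varepsilon_i\psi(E_i)$, with $\psi\geq0$ nondecreasing and right-continuous. The Paley--Zygmund inequality and \eqref{eq:reg} give $\Pr(|\xi|\geq\|\xi\|_p/2)\geq e^{-\gamma p}$ for $p\geq1$, where $\gamma=2\log(4\beta)$. Thus $\psi(\gamma p)\geq\|\xi\|_p/2$, while $\phi(\gamma p)\leq(1+\gamma)\|\xi\|_p$. Hence $\phi\leq2(1+\gamma)(\psi+\Ex|\xi|)$ on $[0,\infty)$. The contraction principle and Jensen's inequality finish the proof.
\end{proof}

\subsection{$\ell_q^n$-balls, $1<q<2$}

For $B_1^n$ the convex hull bound is sharp for all integrable variables, and for $B_q^n$ with $q\geq2$ a moment of order greater than four suffices \cite{La}. In the remaining range even the finiteness of all moments is not enough.

\begin{thm}
\label{thm:Bq}
Let $1<q<2$, $q'=q/(q-1)$ and $\Ex|\xi|^{q'}<\infty$. The ratio $h_X(B_q^n)/b_X(B_q^n)$ tends to infinity with $n$ if $\xi$ is heavy-tailed, and is bounded otherwise.
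\end{thm}

\begin{proof}
By Jensen's inequality, $n^{1/q'}\|\xi\|_1\leq b_X(B_q^n)\leq n^{1/q'}\|\xi\|_{q'}$. If $\xi$ is not heavy-tailed, apply \eqref{eq:HWW} with $Z_i$ a suitable multiple of a symmetric exponential variable.

If $\xi$ is heavy-tailed, Corollary \ref{cor:heavy} with $d=1$ and the law of large numbers give
\[
\liminf_{n\to\infty}n^{-1/q'}h_X(B_q^n)\gtrsim\sigma\|\eta\|_{q'}
\]
for every bounded symmetric $\eta$ of variance one. Since $q'>2$, the right side can be made arbitrarily large.
\end{proof}

\subsection{$4+\delta$ moment condition}

Consider the condition
\begin{equation}
\label{eq:4}
\|X_i\|_r\leq\alpha\|X_i\|_2<\infty\quad\mbox{for all }i,\mbox{ where }r\in(4,8].
\end{equation}
Lata{\l}a \cite[Section 4]{La} proved that independent centered variables satisfying \eqref{eq:4} have $h_X(\mathcal E)\lesssim_{r,\alpha}b_X(\mathcal E)$ for every centered ellipsoid $\mathcal E$. He deduced that the loss for symmetric sets is $O(\sqrt n)$ and asked whether this can be improved. We find the exact order. The lower bound uses random sign vectors and a counting argument, as in \cite{HW}.

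\begin{thm}
\label{thm:sqrt}
Let $n\geq2$.\\
i) If $X_i$ are any independent centered r.v's satisfying \eqref{eq:4}, then $h_X(T)\lesssim_{r,\alpha}\sqrt{n/\log n}\;b_X(T)$ for every symmetric $T\subset\er^n$.\\
ii) If $\nu>2$ and $\Pr(|\xi|\geq u)=u^{-\nu}$ for $u\geq1$, then there is a symmetric set $T\subset\{-1,1\}^n$ with $h_X(T)\gtrsim_\nu\sqrt{n/\log n}\;b_X(T)$.
\end{thm}

\begin{proof}
i) We may assume that $\Ex X_i^2=1$. Then $\Ex|X_i|\gtrsim_\alpha1$, so symmetrization gives $b:=\Ex\sup_{t\in T}\sum_it_i\varepsilon_i\lesssim_\alpha b_X(T)$. The Sudakov minoration for Bernoulli processes \cite[Theorem 4.15]{LeTa} states that for each $\theta>0$ the set $T$ is covered by at most $\exp(Cb^2/\theta^2)$ translates of $CbB_1^n+\theta B_2^n$. Hence
\[
T\subset T_0+CbB_1^n+\frac{Cb}{\sqrt{\log n}}B_2^n,\qquad|T_0|\leq n .
\]
Since $T\subset CbB_2^n$, we may assume that $|t|\lesssim b$ for $t\in T_0$. The set $S_0=T_0\cup\{Cbe_i\colon i\leq n\}$ has at most $2n$ elements, each with $\|X_s\|_4\lesssim_\alpha b$. Taking $u=n^{1/4}b$ in the definition of $M$ gives $M_X(S_0)\lesssim_\alpha n^{1/4}b$. For the last summand use $h_X(B_2^n)\lesssim_{r,\alpha}\sqrt n$.

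ii) Let $M_X(S)<e^{-3}$ and take $L_s$ as in \eqref{eq:Ls}. Inequality \eqref{eq:sub} for a single coordinate gives $\|s\|_\infty^\nu<2e^{-L_s}$. Lemma \ref{lem:l2}, with $R=2$, then gives $|s|\lesssim_\nu L_s^{-1/2}$. By Hoeffding's inequality there is $\kappa=\kappa(\nu)\geq1$ such that
\[
U_S:=\{x\in\{-1,1\}^n\colon\ |\langle s,x\rangle|>\kappa\mbox{ for some }s\in S\}
\]
contains at most half of the cube.

Only vectors with $\|s\|_\infty>1/n$ contribute to $U_S$, and by \eqref{eq:Ls} there are at most $2n^\nu$ of them. By the Sauer--Shelah lemma, half-spaces cut out at most $2^{(n+1)^2}$ subsets of the cube. So, as $S$ varies, there are fewer than $2^m$ possible sets $U_S$, where $m=\lfloor4n^\nu(n+1)^2\rfloor+1$. A sample of $m$ independent uniform points lies in a given $U_S$ with probability at most $2^{-m}$. Hence some set $T_0$ of at most $m$ points is contained in no $U_S$.

Put $T=T_0\cup-T_0$. Conditioning on $(|X_i|)_i$ gives $b_X(T)\lesssim\sqrt{\log(2m)}\,\Ex|X|\lesssim_\nu\sqrt{n\log n}$. Suppose that $\theta T\subset\overline{\conv}(S\cup-S)$ and $M_X(S)<e^{-3}$. For $x\in T_0\setminus U_S$ we get $\theta n=\langle\theta x,x\rangle\leq\kappa$. By homogeneity, $h_X(T)\gtrsim_\nu n$.
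\end{proof}

\section{Concluding remarks and open questions}

Theorems \ref{thm:general} and \ref{thm:sqrt} separate two sources of loss. For heavy-tailed variables, restricting to linear forms may cost a factor $\sqrt{n/\log n}$. With additive statistics the cost is never more than $C\log n/\log\log n$, and selectors show that this much can be necessary. We leave the following questions open.

\begin{itemize}
\item Can $\ell(n)$ be replaced by $\ell(1/p)$ in the upper bound of Theorem \ref{thm:selector}? In our counterexample the two quantities are comparable.
\item For which symmetric i.i.d.\ variables is $a_X(T)$ comparable with $b_X(T)$, uniformly over all dimensions and all symmetric sets $T$?
\item The proof of necessity in Theorem \ref{thm:char} does not bound $\beta$ in terms of $\kappa$ alone. Is there such a bound?
\end{itemize}

\end{document}
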